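# How Often Does a Salvaged Model Contain the Truth?

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an overidentified model is refuted, Masten and Poirier recommend reporting the falsification adaptive set (FAS), the parameter values supported by the smallest relaxations that fit the data. How likely is this set to contain the true parameter? We answer this question for all linear moment models. Let $q$ be the number of assumptions that can be dropped, whichever they are, without losing identification of a scalar parameter. Suppose the violations of the assumptions are independent centered normals with arbitrary unknown variances, or any scale mixture of these. Then the FAS misses the true value with probability at most $2^{-q}$. Stretched by a factor $c$, it misses with probability at most $(1+c)^{-q}$. Neither bound depends on the number of nuisance parameters, and the researcher supplies no sensitivity parameter, weighting matrix, or relative scale. With more stretching, we obtain distribution-free guarantees, including one that allows every instrument to be biased in the same direction. Lower bounds show that the exponent $q$ is optimal in every model.

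**JEL classification:** C18; C26; C52

**Keywords:** Instrumental Variables, Misspecification, Falsification, Overidentification

## 1 Introduction

Overidentified models are often rejected. Masten and Poirier (2021), henceforth MP, propose a response. Relax the assumptions just enough to fit the data, do so in every possible direction, and report all the resulting parameter values. In linear instrumental variable models this *falsification adaptive set* (FAS) is the range of the just-identified estimands.

The FAS contains the true parameter if the true model is minimally misspecified. As MP acknowledge, this premise is optimistic, and the data cannot confirm it. Researchers who doubt it are left to choose a bound on the violations, which is the choice that the FAS was meant to avoid.

One way forward is to treat the violations as random. Andrews, Barnhard, and Carlson (2026) obtain intervals for the true parameter when the violations are rotation invariant with respect to a known weighting matrix. Kline (2026) does so when they are exchangeable and numerous. Both approaches require the researcher to put the violations on a common scale. But someone who does not know which instrument is invalid rarely knows the relative sizes of the violations.

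We show that this knowledge is unnecessary. The key quantity is the *redundancy* $q$, the number of assumptions that can fail, in any combination, without destroying identification. With $L$ instruments and $K$ endogenous variables, it is typically $L-K$. We give three results.

First, the FAS is a confidence interval for the true parameter. Under independent centered normal violations with arbitrary variances, it misses with probability at most $2^{-q}$. Each redundant assumption halves this bound, and an explicit stretching of the FAS delivers any other level.

Second, normality can be dropped at the cost of further stretching. Under any sign-symmetric violations, a stretched FAS again misses with probability at most $2^{-q}$. A further bound covers violations that all point in one direction.

Third, $q$ is the correct measure of protection. No procedure that respects the baseline model can improve on $2^{-q}$ under sign symmetry. Under normality, every equivariant interval with miss probability $\varepsilon$ needs expected length of order $\varepsilon^{-1/q}$, which the stretched FAS attains.

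With one endogenous variable, the bound $2^{-q}$ is an elementary statement about coin flips. With several it is not, because the just-identified estimands overlap. Suppose $K=10$ and $L=15$. Any two just-identified models then share at least five instruments. Our result says that their estimands nonetheless bracket the truth at least as reliably as six independent estimands would.

We work at the population level until section 3.5. Appendix A reviews the related literature, and appendices B and C contain the proofs.

## 2 The Falsification Adaptive Set in Linear Models

### 2.1 Model and Identification

Consider the model
$$
\psi=\Pi\beta+A\gamma. \tag{1}
$$
The vector $\psi\in\mathbb R^L$ and the matrices $\Pi$ ($L\times K$) and $A$ ($L\times J$) are known functions of the distribution of the data. The vectors $\beta$ and $\gamma$ are unknown. Each column of $A$ describes one threat to the model, and $\gamma_j$ is the size of the corresponding violation. The baseline model imposes the $J$ assumptions $\gamma_j=0$. The parameter of interest is $\theta=\alpha'\beta$ for a known $\alpha$.

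The leading example is the classical model $Y=X'\beta+Z'\gamma+U$ with $\operatorname{cov}(Z,U)=0$. There $\psi$ is the reduced form, $\Pi$ is the first stage, and $A=I$. To allow failures of exogeneity as well as exclusion, take $A=[\,I\;\;\operatorname{var}(Z)^{-1}]$. A threat shared by several instruments is one more column of $A$.

Call $z\in\mathbb R^J$ *harmful* if $Az=\Pi b$ for some $b$ with $\alpha'b\neq0$. Such a violation biases the baseline estimand without falsifying the model. We maintain the following assumptions.

**Assumption A1** (Identification). $\alpha$ lies in the row space of $\Pi$.

**Assumption A2** (Salvageability). $[\,\Pi\;\;A\,]$ has rank $L$.

**Assumption A3** (Vulnerability). A harmful violation exists.

A1 says that the baseline model identifies $\theta$. A2 says that the model is not falsifiable once all $J$ assumptions are dropped. Without A3, $\theta$ is identified whatever $\gamma$ is.

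### 2.2 The Falsification Adaptive Set

For $\delta\in[0,\infty)^J$, let
$$
\Theta(\delta)=\{\alpha'b:\ \psi=\Pi b+Ag\text{ for some }g\text{ with }|g_j|\le\delta_j\text{ for all }j\}.
$$
Following MP, the *falsification frontier* is the set of componentwise minimal $\delta$ with $\Theta(\delta)\neq\emptyset$. The FAS is the union of $\Theta(\delta)$ over this frontier.

Let $n=L-\operatorname{rank}\Pi$ be the number of overidentifying restrictions. Let $\mathcal T$ be the collection of sets $T\subseteq\{1,\dots,J\}$ with $|T|=n$ and $\operatorname{rank}[\,\Pi\;\;A_T]=L$, where $A_T$ contains the columns in $T$. Dropping the assumptions in $T$ and keeping the others gives a just-identified model. Denote its estimand by $\theta_T$.

**Proposition 1.** Suppose A1–A3 hold. Then $\text{FAS}=[\underline\theta,\overline\theta]$, where $\underline\theta=\min_{T\in\mathcal T}\theta_T$ and $\overline\theta=\max_{T\in\mathcal T}\theta_T$.

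MP prove this for the classical model, under relevance conditions when $K>1$. For $c\ge1$, define the *stretched* FAS
$$
\text{FAS}_c=\left[\frac{\overline\theta+\underline\theta}{2}-c\,\frac{\overline\theta-\underline\theta}{2},\ \ \frac{\overline\theta+\underline\theta}{2}+c\,\frac{\overline\theta-\underline\theta}{2}\right].
$$
Thus $\text{FAS}_1=\text{FAS}$. When the baseline model is not falsified, every $\text{FAS}_c$ collapses to the baseline estimand.

### 2.3 Redundancy

**Definition 1.** The *redundancy* $q$ is one less than the smallest number of nonzero entries in a harmful violation.

Equivalently, $q$ is the largest number such that $\theta$ stays point identified after any $q$ assumptions are dropped. It does not depend on $\psi$, and $0\le q\le n$. In the classical model, $q=L-K$ whenever every $K$ rows of $\Pi$ are linearly independent, which is part of MP's relevance assumption.

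Redundancy differs from falsifiability. When $K=1$ in the classical model, $q$ is the number of relevant instruments minus one. An instrument with a zero first stage adds a testable restriction but no redundancy.

## 3 Coverage of the True Parameter

If $\gamma$ is fixed and unrestricted, A3 implies that nothing can be learned about $\theta$. We therefore hold $(\beta,\Pi,A)$ fixed and let $\gamma$ be random. Its distribution can be read as a prior, or as describing a population of studies. The researcher does not need to know it.

### 3.1 The Main Result

**Assumption B1** (Normal scale mixture). $\gamma=\rho\cdot(\sigma_1\xi_1,\dots,\sigma_J\xi_J)$. Here $\xi\sim N(0,I)$, $\sigma\in[0,\infty)^J$ is any random vector independent of $\xi$, and $\rho>0$ is any random scalar.

B1 allows independent normal, Laplace, Student, and Cauchy violations, with a different family and scale for each $j$. It allows some assumptions to hold exactly, and it allows the scales to be dependent. It also covers every rotation invariant distribution of $A\gamma$ whose weighting matrix has inverse $A\operatorname{diag}(\sigma^2)A'$ for some $\sigma$. It does require the violations to be centered at zero, with independent signs.

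**Theorem 1.** Suppose A1–A3 and B1 hold. Then for every $c\ge1$,
$$
\mathbb P(\theta\notin\text{FAS}_c)\le(1+c)^{-q}.
$$
In particular, $\mathbb P(\theta\notin\text{FAS})\le2^{-q}$.

The bound depends on the model only through $q$. It holds with equality in the classical model when $K=1$, $c=1$, and all $\sigma_j>0$. For $q\ge1$, setting $c=\max\{1,\varepsilon^{-1/q}-1\}$ gives coverage at least $1-\varepsilon$.

Inverting in $c$ gives a simple test. If all just-identified estimands are positive, then
$$
\left(\frac{\overline\theta-\underline\theta}{2\,\overline\theta}\right)^{q} \tag{2}
$$
is a valid $p$-value for the hypothesis $\theta=0$. The negative case is symmetric, and the $p$-value is one when the FAS contains zero.

We briefly sketch the proof. The FAS misses $\theta$ when all the errors $\theta_T-\theta$ have the same sign. We attach a determinantal weight to each $T$. Under these weights, the errors behave like a fractional packing of independent normal variables. The total weight of the packing is an average of the support sizes of harmful violations, so it is at least $q+1$. The Brascamp–Lieb inequality then bounds the probability of a common sign as if there were $q+1$ independent estimands. The weights depend on the unknown scales, but they appear only in the proof.

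To see why unknown scales matter, take $\Pi=(1,\eta,\dots,\eta)'$ and let only the first instrument be invalid. Consider the interval of Andrews, Barnhard, and Carlson (2026) with identity weighting. As $\eta\to0$, its center tends to $\theta+\gamma_1$. Its width, which is proportional to the square root of the population $J$-statistic, tends to zero. Its coverage therefore vanishes. The FAS is the interval between $\theta$ and $\theta+\gamma_1$.

### 3.2 Distribution-Free Guarantees

We next consider two alternatives to B1.

**Assumption B2** (Sign symmetry). The distribution of $\gamma$ is unchanged when the signs of any of its components are flipped.

**Assumption B3** (Mode at zero). $\gamma_j=\mu_j\nu_j$, where the $\nu_j$ are independent and uniform on $(0,1)$, and $\mu\in\mathbb R^J$ is any random vector independent of $\nu$.

B2 leaves the magnitudes $|\gamma_j|$ unrestricted. B3 holds whenever the violations are independent and unimodal with mode zero. It allows all of them to be positive, so the model need not be right on average.

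Let $k=J-n$ be the dimension of the space of violations that do not falsify the model. In the classical model with $\operatorname{rank}\Pi=K$, we have $k=K$.

**Theorem 2.** Suppose A1–A3 hold.

1. Under B2, $\mathbb P(\theta\notin\text{FAS}_c)\le2^{-q}$ for every $c\ge\max\{1,2(k-1)\}$.
2. Under B2, $\mathbb P(\theta\notin\text{FAS})\le2e^{-(q+1)/16}$.
3. Under B3, $\mathbb P(\theta\notin\text{FAS}_c)\le\big(4k/(c-1)\big)^q$ for every $c>1$.

Part 2 is numerically weak. It shows, however, that the exponential decay in Theorem 1, uniformly in the number of parameters, does not rely on normality.

### 3.3 Optimality

A *report* is a measurable map from $\psi$ to an interval $I(\psi)$. It is *equivariant* if $I(t\psi+\Pi b)=tI(\psi)+\alpha'b$ for all $t>0$ and all $b$. Each $\text{FAS}_c$ is equivariant.

**Theorem 3.** Suppose A1–A3 hold. Let $z$ be a harmful violation with $q+1$ nonzero entries, scaled so that $Az=\Pi b_0$ with $\alpha'b_0=1$.

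1. Suppose $I(\psi)$ lies within a fixed distance of the baseline estimand whenever the baseline model is not falsified. Then $\mathbb P(\theta\notin I)\ge2^{-q}$ under some distribution satisfying B2.
2. Let $\gamma_j=z_j\xi_j$ with $\xi\sim N(0,I)$, which satisfies B1. Suppose $I$ is equivariant and has coverage at least $1-\varepsilon>0$. If $q=0$, then $I$ is unbounded. If $q\ge1$, its expected length is at least that of Student's level $1-\varepsilon$ interval based on $q+1$ standard normal observations.

Part 1 of Theorems 2 and 3 together show that $2^{-q}$ is exactly the best distribution-free guarantee, in every model.

Student's critical value with $q$ degrees of freedom has order $\varepsilon^{-1/q}$ as $\varepsilon\to0$. So does the stretching factor from Theorem 1. Hence the exponent in that theorem cannot be improved in any model.

Table 1 shows that the constants are also good for small $q$. Its last row refers to the classical model with $K=1$ and identically distributed normal errors $\theta_T-\theta$. The benchmark is Student's interval, which is optimal there but uses knowledge of the relative scales.

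**Table 1.** Coverage and stretching under B1.

| Redundancy $q$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| Guaranteed coverage of the FAS | 50% | 75% | 87.5% | 93.7% | 96.8% |
| Factor $c$ for 95% coverage | 19 | 3.48 | 1.72 | 1.12 | 1 |
| Expected length relative to Student | 1.5 | 1.3 | 1.2 | 1.1 | 1.3 |

For large $q$ the FAS is conservative at conventional levels. One can then pool the moments into fewer moments, without looking at $\psi$. The pooled model again has the form (1), and Theorem 1 applies with its own redundancy.

### 3.4 Nonlinear Models

Theorem 1 extends to smooth nonlinear models with small violations. Suppose $\psi=h(\beta)+\tau A\gamma$, where $h$ is continuously differentiable and its Jacobian $\Pi$ at $\beta$ has rank $K$. For $T\in\mathcal T$ and small $\tau$, the system $\psi=h(b)+A_Tg$ has a unique solution near $(\beta,0)$. Let $\theta_T(\tau)$ be the value of $\alpha'b$ at that solution.

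**Corollary 1.** Suppose A2, A3, and B1 hold, with all $\sigma_j>0$ almost surely. Stretch the range of the $\theta_T(\tau)$ by $c\ge1$. As $\tau\to0$, the probability that this interval misses $\theta$ converges to a limit no larger than $(1+c)^{-q}$.

### 3.5 Estimation and Inference

Now suppose that $\gamma$ is drawn first and that we observe a sample from the resulting population.

**Corollary 2.** Suppose A1–A3 and B1 hold. For each $T\in\mathcal T$, let $I_T$ be a confidence set with $\mathbb P(\theta_T\in I_T\mid\gamma)\ge1-\eta/2$. Stretch the convex hull of $\bigcup_TI_T$ by $c\ge1$. The result contains $\theta$ with probability at least $1-(1+c)^{-q}-\eta$.

No correction for the number of just-identified models is needed. In the classical model, each $I_T$ can be the projection of an Anderson–Rubin confidence set, so the instruments may be arbitrarily weak.

## 4 Empirical Illustration

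We reinterpret two of the applications in the arXiv version of MP, treating their point estimates as population values.

In their analysis of roads and trade (table 2, panel B, columns 4–6), the three just-identified estimates are 0.18, 0.42, and 3.65. The last comes from a weak instrument, which they keep only as a control. This gives the FAS $[0.18,0.42]$ with $q=1$, so the guaranteed coverage is 50%. The $p$-value (2) for a zero effect is 0.29. Keeping all three instruments gives $q=2$ and a $p$-value of 0.23. Agreement in sign among these estimates is therefore weak evidence if every instrument may be invalid.

In their analysis of plough use and gender roles, one of the two instruments is treated as irrelevant, and the FAS is a single point. The model is falsifiable, but $q=0$. By Theorem 3, no bounded equivariant interval has a positive coverage guarantee in this case. The precision of the FAS comes entirely from trusting the remaining instrument.

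## 5 Conclusion

### Summary

We showed that the falsification adaptive set is a confidence interval for the true parameter when the violations have independent signs and follow a normal scale mixture. Its guarantee depends on a single integer, the redundancy of the model. Researchers who report the FAS can also report $q$, and can stretch the set to reach a desired level.

### Future Research

Our results have two main limitations. First, they restrict the distribution of the violations. Under B1 and B2, a bias common to many instruments must be listed as a threat in $A$ or modeled as a column of $\Pi$, and doing so can reduce $q$. Second, our result for nonlinear models is only local.

We also conjecture that the unstretched FAS satisfies the bound $2^{-q}$ under B2. We have not proved this. Theorem 2 obtains that bound only after stretching, and it obtains a weaker exponent without stretching.

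## Appendix A: Related Literature

**Falsification.** MP define the frontier and the FAS. Apfel and Windmeijer (2024) extend the FAS to exogeneity violations, and show that their set contains the truth when some relevant instrument is valid. Kang et al. (2016) study identification when the number of invalid instruments is bounded. Hounyo (2026) develops inference on the set implied by minimal repairs. Our target is the true parameter, and no instrument needs to be valid.

**Inference under misspecification.** Conley, Hansen, and Rossi (2012) and Armstrong and Kolesár (2021) take a bound or a prior for the violations as an input. Kolesár et al. (2015) use many instruments whose direct effects are uncorrelated with their first stages. The closest paper is Andrews, Barnhard, and Carlson (2026), whose notion of coverage we adopt. Their interval is preferable when the weighting matrix is known to be right. Kline (2026) allows a nonzero mean and estimates it from many exchangeable moments. His assumptions and ours are not nested.

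**Intervals from independent estimates.** The range of independent median-unbiased estimates is a classical confidence interval. Lanke (1974) stretches it under unimodality, and Kuchibhotla, Balakrishnan, and Wasserman (2024) develop both ideas into a general method. Bakirov and Székely (2006) and Ibragimov and Müller (2010) study $t$-tests with unknown, unequal normal variances. These results treat independent estimates, which here corresponds to the classical model with $K=1$.

For $K>1$, the elementary approach is to count sign patterns, as in Wendel (1962). This bounds the miss probability by $2^{1-L}\sum_{i<K}\binom{L-1}{i}$. When $K=10$ and $L=15$, that bound is 0.91, while Theorem 1 gives 0.031.

**Proof techniques.** The representation of least squares as a determinantal average of just-identified fits goes back to Jacobi; see Ben-Tal and Teboulle (1990). Second moment identities for these weights appear in Wu (1986) and Dereziński and Warmuth (2017). Applying the Brascamp–Lieb inequality to functions supported on a half-line follows Ball (1991) and Barthe (1998). The count in part 1 of Theorem 2 is a perturbed version of an argument of Odlyzko (1988). To our knowledge, the link between the determinantal weights and redundancy, and the resulting coverage bounds, are new.

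## Appendix B: Proofs for Section 2

By A1, choose $w$ with $\Pi'w=\alpha$. Let the rows of the $n\times L$ matrix $B$ be a basis of the left null space of $\Pi$. Define
$$
\lambda=A'w,\qquad N=BA,\qquad \Lambda=\begin{pmatrix}\lambda'\\ N\end{pmatrix}.
$$
A vector $g$ satisfies $\psi=\Pi b+Ag$ for some $b$ if and only if $Ng=B\psi$. In that case $\alpha'b=w'\psi-\lambda'g$.

It follows that $z$ is harmful if and only if $Nz=0$ and $\lambda'z\ne0$. By A2, $N$ has rank $n$. By A3, $\Lambda$ has rank $n+1$. An $n$-element set $T$ belongs to $\mathcal T$ if and only if $N_T$ is invertible. Since $w'\psi=\theta+\lambda'\gamma$ and $B\psi=N\gamma$,
$$
\theta_T-\theta=a_T'\gamma,\qquad\text{where}\quad a_T'=\lambda'-\lambda_T'N_T^{-1}N. \tag{3}
$$

*Proof of Proposition 1.* Let $G=\{g:Ng=B\psi\}$. Call $g\in G$ minimal if no $\tilde g\in G$ has $|\tilde g_j|\le|g_j|$ for all $j$, with some inequality strict. By the definition of the frontier, the FAS is $\{w'\psi-\lambda'g:g\text{ minimal}\}$. Let $g^T$ be the unique element of $G$ supported in $T\in\mathcal T$. It is minimal, and it yields $\theta_T$.

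**Step 1 ($\subseteq$).** Let $g$ be minimal. Let $P$ be the set of $\tilde g\in G$ such that each $\tilde g_j$ is zero or has the sign of $g_j$. If $P$ had a recession direction $z\neq0$, then $g-\epsilon z$ would contradict minimality for small $\epsilon>0$. So $P$ is a polytope. The support of each vertex indexes linearly independent columns of $N$, and hence lies in some $T\in\mathcal T$. Thus $g$ is a convex combination of the $g^T$.

**Step 2 ($\supseteq$).** For $\sigma\in(0,\infty)^J$, the minimizer $g(\sigma)$ of $\sum_jg_j^2/\sigma_j^2$ over $G$ is minimal and continuous in $\sigma$. Set $\sigma_j=1$ on $T$ and let $\sigma_j\to0$ off $T$. The minimized value is at most $\|g^T\|^2$, so $g(\sigma)$ tends to zero off $T$, and hence $g(\sigma)\to g^T$. The FAS therefore contains an interval whose closure includes every $\theta_T$. It also contains each $\theta_T$. ∎

## Appendix C: Proofs for Section 3

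We use two published inequalities.

**Brascamp–Lieb inequality** (Brascamp and Lieb 1976, in the form of Ball 1989). Let $u_i\in\mathbb R^J$ be finitely many unit vectors and let $c_i>0$ satisfy $\sum_ic_iu_iu_i'=I$. For nonnegative integrable functions $f_i$,
$$
\int_{\mathbb R^J}\prod_if_i(u_i'x)^{c_i}\,dx\le\prod_i\Big(\int_{\mathbb R}f_i\Big)^{c_i}.
$$

**Talagrand's inequality** (Talagrand 1988; Ledoux and Talagrand 1991, theorem 1.3). Let $x$ be uniform on $\{-1,1\}^J$ and let $E$ be a nonempty subset. Then
$$
\mathbb E\exp\{\operatorname{dist}(x,\operatorname{conv}E)^2/8\}\le1/\mathbb P(E).
$$

### Preliminaries

The bounds in Theorems 1 and 2 are trivial when $q=0$, so suppose $q\ge1$. Write $e_T(x)=a_T'x$ and $\kappa=(c-1)/(c+1)\in[0,1)$. Define the open cone
$$
C_\kappa=\{x:\min_Te_T(x)>\kappa\max_Te_T(x)\}.
$$
Then $C_\kappa\subseteq C_0=\{x:e_T(x)>0\text{ for all }T\}$. By (3),
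$$
\theta\notin\text{FAS}_c\iff\gamma\in C_\kappa\cup(-C_\kappa). \tag{4}
$$

The factor $\rho$ in B1 does not affect this event. Condition on the scales, meaning $\sigma$ under B1, $(|\gamma_j|)_j$ under B2, and $\mu$ under B3. If no scale is zero, multiply each column of $A$ by its scale. This changes neither $\mathcal T$, $\theta_T$, $q$, nor $k$. If some scales are zero, replace them by $\epsilon\downarrow0$. Since the set in (4) is open, Fatou's lemma carries any upper bound on its probability to the limit.

We may therefore assume that $\gamma=x$, where $x$ is standard normal under B1, uniform on $\{-1,1\}^J$ under B2, and uniform on $(0,1)^J$ under B3.

Let $a=\lambda-N'(NN')^{-1}N\lambda$. It is nonzero because $\Lambda$ has full row rank. Rescale $\alpha$ so that $\|a\|=1$. Then $\det(\Lambda\Lambda')=\det(NN')$. For $T\in\mathcal T$, define
$$
p_T=\frac{\det(N_T)^2}{\det(NN')},\qquad H=\sum_{T\in\mathcal T}p_Ta_Ta_T'.
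$$
The $p_T$ are positive, and they sum to one by the Cauchy–Binet formula.

**Lemma 1.** (i) $a_T'a=1$ for all $T\in\mathcal T$. (ii) $H\preceq I$. (iii) $Ha=a$. (iv) $\operatorname{tr}H\ge q+1$.

*Proof.* (i) The vector $a_T-a$ lies in the row space of $N$, and $Na=0$.

(ii) For any $n$-element set $T$, let $\Delta_T(x)=\det[\,\Lambda x\;\;\Lambda_T]$. For $T\in\mathcal T$, the Schur complement formula gives
$$
\Delta_T(x)=\det(N_T)\,a_T'x. \tag{5}
$$
Apply Cauchy–Binet to the matrix $[\,\Lambda x\;\;\Lambda\,]$, and then the matrix determinant lemma:
$$
\det(\Lambda\Lambda')+\sum_{|T|=n}\Delta_T(x)^2=\det(\Lambda\Lambda'+\Lambda xx'\Lambda')=\det(\Lambda\Lambda')\big(1+x'\Lambda'(\Lambda\Lambda')^{-1}\Lambda x\big).
$$
The matrix $\Lambda'(\Lambda\Lambda')^{-1}\Lambda$ is an orthogonal projection. Discarding the terms with $T\notin\mathcal T$ and using (5) gives $x'Hx\le\|x\|^2$.

(iii) By (i), $a'(I-H)a=0$. By (ii), this forces $(I-H)a=0$.

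(iv) Evaluate (5) at each coordinate vector. The $j$th entry of $\det(N_T)a_T$ is zero for $j\in T$, and is $\pm\det\Lambda_{T\cup\{j\}}$ otherwise. Hence
$$
\det(NN')\operatorname{tr}H=\sum_{|\mathcal U|=n+1}\det(\Lambda_{\mathcal U})^2\cdot\#\{j\in\mathcal U:\mathcal U\setminus\{j\}\in\mathcal T\}. \tag{6}
$$
Suppose $\Lambda_{\mathcal U}$ is invertible. Let $z$ be the vector supported in $\mathcal U$ that solves $\lambda'z=1$ and $Nz=0$. It is harmful, so it has at least $q+1$ nonzero entries. By Cramer's rule, $z_j=\pm\det(N_{\mathcal U\setminus\{j\}})/\det\Lambda_{\mathcal U}$ for $j\in\mathcal U$. The count in (6) is therefore the number of nonzero entries of $z$. By Cauchy–Binet, the right side of (6) is at least $(q+1)\det(\Lambda\Lambda')=(q+1)\det(NN')$. ∎

### Proof of Theorem 1

Let $\Omega=\operatorname{tr}H$ and $s=1-\kappa=2/(1+c)$.

**Step 1: A decomposition of the identity.** By Lemma 1, $I-H=\sum_ir_iu_iu_i'$, where $r_i>0$ and the $u_i$ are unit vectors orthogonal to $a$. Let $\hat a_T=a_T/\|a_T\|$ and $\omega_T=p_T\|a_T\|^2>0$. Then
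$$
\sum_T\omega_T\hat a_T\hat a_T'+\sum_ir_iu_iu_i'=I,\qquad\sum_T\omega_T=\Omega,\qquad\sum_ir_i=J-\Omega. \tag{7}
$$
In particular,
$$
\|x\|^2=\sum_Tp_Te_T(x)^2+\sum_ir_i(u_i'x)^2. \tag{8}
$$

**Step 2: Expanding the cone.** Write $x=ta+y$ with $y\perp a$. By Lemma 1(i), $e_T(x)=t+a_T'y$. Let $m(y)=\max_Ta_T'y$, and define
$$
x^*=\big(t+m(y)-m(y)/s\big)\,a+y/s.
$$
The map $x\mapsto x^*$ is a bijection of $\mathbb R^J$. For each $y$ it translates $t$, so Fubini's theorem gives $dx=s^{J-1}dx^*$. With $\bar e=\max_Te_T(x)=t+m(y)$, we have
$$
e_T(x^*)=\bar e-\frac{\bar e-e_T(x)}{s},\qquad u_i'x=s\,u_i'x^*.
$$
If $x\in C_\kappa$, then $0\le\bar e-e_T(x)<s\bar e$. Since $s\le1$, it follows that $0<e_T(x^*)\le e_T(x)$ for every $T$. So $x^*\in C_0$, and (8) gives
$$
\|x\|^2\ge\sum_T\omega_T(\hat a_T'x^*)^2+s^2\sum_ir_i(u_i'x^*)^2.
$$

**Step 3: Integration.** Let $\phi$ be the standard normal density. Let $f(v)=\phi(v)\mathbf 1\{v>0\}$ and $f_s(v)=\phi(sv)$. These functions have integrals $1/2$ and $1/s$. The weights in (7) sum to $J$, so step 2 yields
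$$
\mathbb P(C_\kappa)\le s^{J-1}\int_{\mathbb R^J}\prod_Tf(\hat a_T'x^*)^{\omega_T}\prod_if_s(u_i'x^*)^{r_i}\,dx^*.
$$
By (7) and the Brascamp–Lieb inequality,
$$
\mathbb P(C_\kappa)\le s^{J-1}\,2^{-\Omega}\,s^{-(J-\Omega)}=\tfrac12(s/2)^{\Omega-1}.
$$
The cone $-C_\kappa$ has the same probability. By (4) and Lemma 1(iv), the miss probability is at most $(1+c)^{-(\Omega-1)}\le(1+c)^{-q}$. ∎

### Proof of Theorem 2

We first set up parts 1 and 3. Choose an $(n+1)$-element set $\mathcal U$ that maximizes $|\det\Lambda_{\mathcal U}|$. By Cramer's rule, every entry of $\Lambda_{\mathcal U}^{-1}\Lambda$ is at most one in absolute value. Let $z$ be the harmful vector supported in $\mathcal U$ from the proof of Lemma 1(iv). Let $S$ be its support, so that $|S|\ge q+1$.

For $j\in S$, the set $\mathcal U\setminus\{j\}$ belongs to $\mathcal T$. Write $e_j$ for its error $e_{\mathcal U\setminus\{j\}}(x)$. By (5) and Cramer's rule,
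$$
e_j=\frac{(\Lambda_{\mathcal U}^{-1}\Lambda x)_j}{z_j}=\frac{x_j+y_j}{z_j}. \tag{9}
$$
Here $y_j$ depends only on the $k-1$ coordinates of $x$ outside $\mathcal U$. Since all $|x_i|\le1$, we have $|y_j|\le k-1$.

Condition on the coordinates outside $S$. By (4), a miss implies that the $e_j$, $j\in S$, are nonzero and have a common sign, and that the ratio of any two exceeds $\kappa$.

**Part 1.** Suppose two sign patterns on $S$ both produce a miss, agree at $i$, and differ at $j$. They give the same $e_i$. So the two values $(y_j\pm1)/z_j$ have the same sign, and their ratio in either order exceeds $\kappa^2$. That is,
$$
|y_j|>1\qquad\text{and}\qquad\frac{|y_j|-1}{|y_j|+1}>\kappa^2.
$$
But $|y_j|\le k-1\le c/2$, so
$$
\frac{|y_j|-1}{|y_j|+1}\le\frac{c-2}{c+2}<\left(\frac{c-1}{c+1}\right)^2=\kappa^2.
$$
This is a contradiction. Hence two distinct patterns that produce a miss must differ in every coordinate of $S$. There are at most two such patterns, so the miss probability is at most $2/2^{|S|}\le2^{-q}$.

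**Part 2.** Let $E=C_0\cap\{-1,1\}^J$, which we may assume is nonempty. Any $v\in\operatorname{conv}E$ has $a_T'v>0$ for all $T$. By Lemma 1(ii),
$$
\|x-v\|^2\ge\sum_Tp_T(a_T'x-a_T'v)^2\ge\sum_Tp_T\min\{a_T'x,0\}^2.
$$
By symmetry, the right side has expectation $\frac12\operatorname{tr}H\ge(q+1)/2$. Talagrand's inequality and Jensen's inequality now give $\mathbb P(E)\le e^{-(q+1)/16}$. The same bound holds for $-E$.

**Part 3.** We may assume $4k<c-1$, since otherwise the bound is trivial. Let $i\in S$ maximize $|z_i|$, and condition also on $x_i$. By (9), $|e_i|\le k/|z_i|$. On the event of a miss, every $j\in S$ satisfies
$$
|e_j-e_i|\le(\kappa^{-1}-1)\min_{l\in S}|e_l|\le\frac{2k}{(c-1)|z_i|}.
$$
The $e_j$ with $j\in S\setminus\{i\}$ are conditionally independent, with densities at most $|z_j|\le|z_i|$. Each therefore satisfies this inequality with probability at most $4k/(c-1)$. There are at least $q$ of them. ∎

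### Proof of Theorem 3

Let $S$ be the support of $z$.

**Part 1.** Let $\gamma_j=\tau z_jx_j$, where the $x_j$ are independent fair signs and $\tau$ exceeds the fixed distance in the statement. With probability $2^{-q}$, the signs agree on $S$. Then $\psi=\Pi(\beta\pm\tau b_0)$. The baseline model is not falsified and its estimand is $\theta\pm\tau$, so $I$ misses $\theta$.

**Part 2.** If $q=0$, then $\psi=\Pi(\beta+\xi_jb_0)$ for the single $j\in S$. So $I(\psi)=\theta+\xi_j+I(0)$. Equivariance makes $I(0)$ invariant to positive scaling. If it is bounded, it is contained in $\{0\}$, and the coverage is zero.

Suppose $q\ge1$. Let $\bar\xi$ and $\hat s$ be the sample mean and standard deviation of $(\xi_j)_{j\in S}$. Let $\zeta_j=(\xi_j-\bar\xi)/\hat s$. Then $\bar\xi$, $\hat s$, and $\zeta$ are independent, and
$$
\psi=\Pi(\beta+\bar\xi b_0)+\hat s\sum_{j\in S}\zeta_jz_jA_j.
$$
By equivariance, $I(\psi)=\theta+\bar\xi+\hat s\,I_0$ for an interval $I_0$ that depends only on $\zeta$.

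The variable $\sqrt{q+1}\,\bar\xi/\hat s$ is independent of $I_0$ and has Student's distribution with $q$ degrees of freedom. Let $F$ be the distribution function of its absolute value. Student's density is symmetric and unimodal, so $F$ is concave on $[0,\infty)$, and a centered interval has the highest probability for its length. Hence
$$
1-\varepsilon\le\mathbb E\,F\big(\tfrac12\sqrt{q+1}\,|I_0|\big)\le F\big(\tfrac12\sqrt{q+1}\,\mathbb E|I_0|\big),
$$
where $|I_0|$ denotes length. Thus $\mathbb E|I|=\mathbb E\hat s\cdot\mathbb E|I_0|\ge2F^{-1}(1-\varepsilon)\,\mathbb E\hat s/\sqrt{q+1}$. This is the expected length of Student's interval. ∎

### Proofs of the Corollaries

*Proof of Corollary 1.* For $T\in\mathcal T$, the matrix $[\,\Pi\;\;A_T]$ is square and invertible. By the inverse function theorem, $(\theta_T(\tau)-\theta)/\tau\to a_T'\gamma$ for each $\gamma$.

The function $\min_Te_T-\kappa\max_Te_T$ increases at rate $1-\kappa>0$ in the direction $a$. Its zero set is therefore a cone of Lebesgue measure zero. Because all $\sigma_j>0$, almost surely neither $\gamma$ nor $-\gamma$ lies in it. So the indicator of a miss converges almost surely to the indicator of the event (4). Apply dominated convergence and Theorem 1. ∎

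*Proof of Corollary 2.* Given $\gamma$, fix two sets in $\mathcal T$ that attain $\underline\theta$ and $\overline\theta$. With conditional probability at least $1-\eta$, both of their confidence sets cover, and then the convex hull contains the FAS. Stretching by $c\ge1$ preserves inclusion of intervals, where an unbounded interval is stretched to $\mathbb R$. Apply Theorem 1 and the union bound. ∎

## References

Andrews, I., H. Barnhard, and J. Carlson (2026): "True and pseudo-true parameters," arXiv:2604.15563.

Apfel, N. and F. Windmeijer (2024): "The generalized falsification adaptive set for violations of the exclusion restriction and exogeneity," arXiv:2212.04814.

Armstrong, T. B. and M. Kolesár (2021): "Sensitivity analysis using approximate moment condition models," *Quantitative Economics*, 12.

Bakirov, N. K. and G. J. Székely (2006): "Student's t-test for Gaussian scale mixtures," *Journal of Mathematical Sciences*, 139.

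Ball, K. (1989): "Volumes of sections of cubes and related problems," *Lecture Notes in Mathematics*, 1376.

Ball, K. (1991): "Volume ratios and a reverse isoperimetric inequality," *Journal of the London Mathematical Society*, 44.

Barthe, F. (1998): "An extremal property of the mean width of the simplex," *Mathematische Annalen*, 310.

Ben-Tal, A. and M. Teboulle (1990): "A geometric property of the least squares solution of linear equations," *Linear Algebra and its Applications*, 139.

Brascamp, H. J. and E. H. Lieb (1976): "Best constants in Young's inequality, its converse, and its generalization to more than three functions," *Advances in Mathematics*, 20.

Conley, T. G., C. B. Hansen, and P. E. Rossi (2012): "Plausibly exogenous," *Review of Economics and Statistics*, 94.

Dereziński, M. and M. K. Warmuth (2017): "Unbiased estimates for linear regression via volume sampling," *Advances in Neural Information Processing Systems*, 30.

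Hounyo, U. (2026): "Inference after model refutation: Uniform post-relaxation inference for partially identified models," arXiv:2611.15552.

Ibragimov, R. and U. K. Müller (2010): "t-statistic based correlation and heterogeneity robust inference," *Journal of Business & Economic Statistics*, 28.

Kang, H., A. Zhang, T. T. Cai, and D. S. Small (2016): "Instrumental variables estimation with some invalid instruments and its application to Mendelian randomization," *Journal of the American Statistical Association*, 111.

Kline, P. (2026): "Repairing locally misspecified GMM: An empirical Bayes approach," arXiv:2608.23925.

Kolesár, M., R. Chetty, J. Friedman, E. Glaeser, and G. W. Imbens (2015): "Identification and inference with many invalid instruments," *Journal of Business & Economic Statistics*, 33.

Kuchibhotla, A. K., S. Balakrishnan, and L. Wasserman (2024): "The HulC: Confidence regions from convex hulls," *Journal of the Royal Statistical Society, Series B*, 86.

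Lanke, J. (1974): "Interval estimation of a median," *Scandinavian Journal of Statistics*, 1.

Ledoux, M. and M. Talagrand (1991): *Probability in Banach Spaces*, Springer.

Masten, M. A. and A. Poirier (2021): "Salvaging falsified instrumental variable models," *Econometrica*, 89. Longer version: arXiv:1812.11598.

Odlyzko, A. M. (1988): "On subspaces spanned by random selections of ±1 vectors," *Journal of Combinatorial Theory, Series A*, 47.

Talagrand, M. (1988): "An isoperimetric theorem on the cube and the Kintchine–Kahane inequalities," *Proceedings of the American Mathematical Society*, 104.

Wendel, J. G. (1962): "A problem in geometric probability," *Mathematica Scandinavica*, 11.

Wu, C. F. J. (1986): "Jackknife, bootstrap and other resampling methods in regression analysis," *Annals of Statistics*, 14.
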